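\documentclass{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Sy}{\mathcal{S}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\ls}[1]{k(\!(#1)\!)}
\newcommand{\ps}[1]{k[\![#1]\!]}
\DeclareMathOperator{\ac}{ac}
\DeclareMathOperator{\tp}{top}
\DeclareMathOperator{\bt}{bot}

\title{Ramification symbols and normal subgroups of the automorphism group of $\mathbb{C}_p^{\flat}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

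\begin{document}
\maketitle

\begin{abstract}
Let $C\cong\mathbb{C}_p^{\flat}$ be the completed algebraic closure of $\F_p(\!(t)\!)$, and $W$ the group of continuous automorphisms of $C$ which preserve leading terms. We attach to every element of $W$ a symbol, which is a function on $\Q_{>0}$ with values in the skew field of fractions of the ring of additive polynomials. We show that every symbol occurs, and that the automorphisms with trivial symbol are exactly the limits of conjugates of any one non-trivial element of the wild inertia group of $\Q_p$. We deduce a description of all closed normal subgroups of $W$.
\end{abstract}

\tableofcontents

\section{Introduction}

Fix a prime number $p$ and an algebraic closure $k$ of $\F_p$. Let $C$ be the completion of an algebraic closure of $\ls{t}$, with its valuation $v$. By the theory of Fontaine and Wintenberger (\cite{Win83}), $C$ is isomorphic to the tilt $\mathbb{C}_p^{\flat}$. The group $\Aut(C)$ of its continuous automorphisms therefore contains $\Gal(\overline{\Q}_p/\Q_p)$, as well as the absolute Galois group of every local field of characteristic $p$. We give $\Aut(C)$ the topology of pointwise convergence. This paper is concerned with two questions: how much of $\Aut(C)$ is accounted for by these Galois groups, and what are its closed normal subgroups?

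For algebraically closed fields without a valuation, such questions lead to simplicity theorems. Lascar proved that $\Aut(\mathbb{C}/\overline{\Q})$ is simple (\cite{Las97}). For an extension of algebraically closed fields of finite positive transcendence degree, Rovinsky proved that the compact subgroups of the automorphism group generate an open, topologically simple subgroup (\cite[Theorem 2.9]{Rov05}; an appendix treats characteristic $p$).

Less is known for valued fields. Kedlaya showed that the continuous $k$-automorphisms of the completed perfection of $\ps{t}$ are generated by ordinary substitutions and $t\mapsto t^p$ (\cite{Ked18}). The field $C$ is far less rigid. It has non-surjective continuous endomorphisms (\cite[Th\'eor\`eme 2]{MR84}, \cite{KT18}), and the problem of classifying its endomorphisms is discussed in \cite[\S1.2]{Tem21}. The work closest to ours is that of Temkin (\cite{Tem21}, \cite{Tem25}). He showed that the complete algebraically closed subfields of such a field are totally ordered, and form an interval with a natural piecewise linear structure whose slopes are powers of $p$. In particular, $\Aut(C)$ acts on a piecewise linear interval. To our knowledge, the two questions above have remained open.

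We write $x\sim y$ if $v(x-y)>v(x)$, and define the \emph{wild automorphism group}
\[W:=\{\sigma\in\Aut(C):\ \sigma x\sim x\text{ for all }x\in C^{\times}\}.\]
A continuous automorphism of $C$ multiplies $v$ by a positive rational number and acts on $k$. If both actions are trivial, it defines a character $\Q\to k^{\times}$, $v(x)\mapsto\overline{\sigma x/x}$, and it lies in $W$ exactly when this character is trivial. Thus $W$ is normal and $\Aut(C)/W$ is solvable, so the difficulty lies in $W$.

Our description of $W$ uses the ring $k[\varphi]$ of additive polynomials, in which $\varphi\lambda=\lambda^p\varphi$, and its skew field of fractions $D$. Taking the term of highest (resp.\ lowest) degree defines a homomorphism $\tp$ (resp.\ $\bt$) from $D^{\times}$ to the group of \emph{monomials} $\lambda\varphi^i$, where $\lambda\in k^{\times}$ and $i\in\Z$. A \emph{symbol} is, roughly, a step function $a:\Q_{>0}\to D^{\times}$ which starts at $1$, and equals $\tp a(r)$ just before $r$ and $\bt a(r)$ just after $r$. It determines a piecewise linear function $h_a$ of slope $p^{\deg a}$. Symbols form a topological group $\Sy$ under the law $(a*b)(r)=a(h_b(r))\,b(r)$, see Definition \ref{def:symbol}.

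\begin{thm}\label{thm:A}
There is a continuous homomorphism $\Theta:W\to\Sy$, with kernel $W^0$, which has the following properties.
\begin{enumerate}
\item[(a)] The map $\Theta$ is surjective and open. See Theorem \ref{thm:surj}.
\item[(b)] For every $\sigma\neq1$ in $W$, the closure of the $W$-conjugacy class of $\sigma$ contains $W^0$. See Theorem \ref{thm:classes}.
\item[(c)] Every compact subgroup of $W$ lies in $W^0$. In particular, $W^0$ is the closure of the $W$-conjugacy class of any non-trivial element of the wild inertia subgroup of $\Gal(\overline{\Q}_p/\Q_p)$. See Corollary \ref{cor:compact}.
\end{enumerate}
\end{thm}

So the symbol is the only obstruction to approximating a wild automorphism by wild Galois automorphisms. For example, an element of $W$ sending $t$ to $t+t^2$ is a limit of conjugates of any given non-trivial element of the wild inertia group of $\Q_p$. An element sending $t$ to $t+t^{1+1/p}$ is not even a limit of products of such conjugates.

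Put $D_0:=\{m\in D^{\times}:\tp m\in k^{\times},\ \bt m\in k^{\times}\}$. For a normal subgroup $M$ of $D^{\times}$ contained in $D_0$, let $W(M)$ be the set of $\tau\in W$ such that all the values of $\Theta(\tau)$ lie in $M$.

\begin{thm}\label{thm:B}
\begin{enumerate}
\item[(a)] The closed normal subgroups of $W$ are $\{1\}$, $W$ and the groups $W(M)$. There are infinitely many of them. See Theorem \ref{thm:normal}.
\item[(b)] The smallest non-trivial one is $W^0$, and the largest proper one is $W(D_0)$. The quotient $W/W(D_0)$ is the group of all piecewise linear homeomorphisms of $[0,\infty)$ which are the identity near $0$, have slopes in $p^{\Z}$, and have a locally finite set of breakpoints, all rational. See Theorem \ref{thm:normal}.
\item[(c)] A closed normal subgroup of $\Aut(C)$ either consists of powers of the Frobenius or contains $W^0$. The Frobenius and the compact subgroups of $\Aut(C)$ do not generate a dense subgroup. See Corollary \ref{cor:full}.
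\end{enumerate}
\end{thm}

The groups $M$ are purely algebraic objects attached to the countable skew field $D$, and we do not try to list them. Different groups $M$ may give the same $W(M)$.

Let us outline the arguments. The semivaluations on $C\otimes_kC$ which dominate the diagonal form an interval $I$. Every element $x$ of positive valuation over which $C$ is topologically algebraic parametrizes $I$, through the valuation of $dx=x\otimes1-1\otimes x$. The interval $I$ plays the role of Temkin's interval, and we claim no novelty for its piecewise linear structure. We work with this model because its points have residue fields, in which the leading terms of $dx$ and $dy$ differ by an element of $D^{\times}$. This gives $\Theta$. For finite extensions, these data amount to the copolygon description of the Herbrand function (\cite{Lub13}) and to the residual polynomials of ramification polygons (\cite{GP12}, \cite{PS17}). Measuring ramification by preimages of discs is as in \cite{AS02}.

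The main point is Theorem \ref{thm:A}(b). We first produce, from an arbitrary $\sigma\ne1$, approximate solutions of $\sigma z=z+1$ with a fixed leading term. They force a sequence of conjugates of $\sigma$ to converge to a non-trivial Galois automorphism $g$. Conjugating $g$ close to a given $\tau$ amounts to solving a non-linear difference equation approximately. The operator $g-1$ can be inverted with an arbitrarily small loss of valuation, and the condition $\Theta(\tau)=1$ says that the non-linear term gains valuation at every scale. Successive approximation then applies.

Section \ref{sec:interval} constructs $I$. Section \ref{sec:symbol} defines $\Theta$ and computes its image. Section \ref{sec:classes} treats conjugacy classes, and Section \ref{sec:normal} proves Theorem \ref{thm:B}.

The following notation is used throughout. We normalize $v$ by $v(t)=1$, and $v_p$ is the $p$-adic valuation of $\Q$. We put $\m:=\{x\in C:v(x)>0\}$ and $K:=\ls{t}$. For a subfield $L$ of $C$, $L^a$ is its algebraic closure in $C$. We fix a compatible system of powers $t^q$, $q\in\Q$, and define $\ac(x)\in k^{\times}$ by $x\sim\ac(x)t^{v(x)}$. Elements of $W$ are $k$-linear isometries, and $W$ is a metrizable topological group. The ring $k[\varphi]$ is left and right Euclidean (\cite{Ore33}), so every element of $D$ is both a left and a right fraction. It acts on every field containing $k$, with $\varphi$ acting as the $p$-th power. The \emph{degree} of the monomial $\lambda\varphi^i$ is $i$. The $p$-th power map of $C$ is denoted by $\Frob$.

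\section{An interval of semivaluations on $C\otimes_kC$}\label{sec:interval}

In this section we construct the interval $I$, and use it to produce elements of $W$ with a prescribed value at one point.

\subsection{Power series on discs}

Let $P=\sum_{n\geq1}a_nT^n\in T\ps{T}$ and $w\in\m$ be non-zero. For $s\geq0$ we put
\[\nu_P(s):=\min\{n\,v(w)+p^{v_p(n)}s:\ a_n\neq0\}.\]
For $s>0$, we call $n$ \emph{active} at $s$ if it realizes this minimum. Among the indices with a given value of $v_p(n)$ only the smallest can be active, and an active index satisfies $v_p(n)\leq v_p(\mathrm{ord}\,P)$. Hence only finitely many indices are ever active. So $\nu_P$ is an increasing piecewise linear bijection $[0,\infty)\to[v(P(w)),\infty)$, with finitely many pieces, all given by rational affine functions. We put
\[A_P(s):=\ac(P(w))^{-1}\sum_{n\text{ active at }s}\frac{n}{p^{v_p(n)}}\,a_n\ac(w)^n\,\varphi^{v_p(n)}\ \in\ k[\varphi]\smallsetminus\{0\}.\]
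Both $\nu_P$ and $A_P$ depend on $w$ only through its class for $\sim$. Of the lines which meet at $s$, the steepest is the lowest just before $s$, and the flattest is the lowest just after $s$. Thus for small $\varepsilon>0$,
\begin{equation}\label{eq:jump}
A_P(s-\varepsilon)=\tp A_P(s),\qquad A_P(s+\varepsilon)=\bt A_P(s).
\end{equation}
Away from the breakpoints, $A_P(s)$ is a monomial and $\nu_P$ has slope $p^{\deg A_P(s)}$.

\begin{lem}\label{lem:disc}
Write $P(w(1+X))-P(w)=\sum_{j\geq1}b_jX^j$ and let $s>0$.
\begin{enumerate}
\item[(a)] We have $\min_j(v(b_j)+js)=\nu_P(s)$. The minimum is attained exactly at the integers $j=p^{v_p(n)}$ with $n$ active at $s$, and for these $b_j\sim(n/j)a_nw^n$.
\item[(b)] The series $P$ maps the disc $\{w'\in C:v(w'/w-1)\geq s\}$ onto the disc $\{y\in C:v(y-P(w))\geq\nu_P(s)\}$.
\end{enumerate}
\end{lem}

\begin{proof}
The non-zero terms of $b_j=\sum_n\binom{n}{j}a_nw^n$ have distinct valuations. So the minimum in (a) is the minimum of $nv(w)+js$ over the pairs $(n,j)$ with $j\geq1$ and $\binom{n}{j}a_n\neq0$ in $k$. If $n=p^in'$ with $p\nmid n'$, then $(1+X)^n=1+n'X^{p^i}+\cdots$, and (a) follows. By (a), $P$ maps the first disc into the second. Conversely, if $v(z)\geq\nu_P(s)$, the Newton polygon of $-z+\sum_jb_jX^j$ shows that this series has a zero of valuation at least $s$.
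\end{proof}

\subsection{Coordinates and the interval $I$}

We call $x\in\m\smallsetminus\{0\}$ a \emph{coordinate} if $\ls{x}^a$ is dense in $C$. Every finite extension of $\ls{x}$ has the form $\ls{w}$, and is finite over $\ls{y}$ for each non-zero $y$ in its maximal ideal. Hence, if $x$ is a coordinate, so is every non-zero element of $\m\cap\ls{x}^a$. The group $\Aut(C)$ permutes the coordinates.

We view $C\otimes_kC$ as a $C$-algebra through the second factor. Let $\mu:C\otimes_kC\to C$ be the multiplication, and put $dx:=x\otimes1-1\otimes x$. A \emph{semivaluation} is a real-valued valuation which may take the value $\infty$ on non-zero elements.

\begin{defn}\label{def:I}
Let $I$ be the set of semivaluations $\xi\neq v\circ\mu$ on $C\otimes_kC$ such that
\begin{enumerate}
\item[(i)] $\xi(x\otimes y)=v(x)+v(y)$ for all $x,y\in C$,
\item[(ii)] $\xi(z)\leq v(\mu(z))$ for all $z\in C\otimes_kC$,
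\item[(iii)] $\xi(dx)>v(x)$ for all $x\in C^{\times}$.
\end{enumerate}
For $x\in C^{\times}$ and $\xi\in I$, we put $r_x(\xi):=\xi(dx)-v(x)\in(0,\infty]$.
\end{defn}

Condition (iii) will mostly be used in the form
\begin{equation}\label{eq:approx}
\xi(dy-dy')>v(y-y'),\qquad y\neq y'.
\end{equation}

\begin{prop}\label{prop:param}
Let $w$ be a coordinate. Then $r_w$ is a bijection $I\to(0,\infty)$. If $s=r_w(\xi)$, the restriction of $\xi$ to $\ls{w}\otimes_kC$ is the pull-back of the Gauss valuation $\sum c_jX^j\mapsto\min_j(v(c_j)+js)$ under the map $f(w)\otimes y\mapsto f(w(1+X))\,y$. In particular, for non-zero $P\in T\ps{T}$,
\begin{equation}\label{eq:nu}
\xi(dP(w))=\nu_P(r_w(\xi)).
\end{equation}
\end{prop}

\begin{proof}
For a subfield $L\subset C$ containing $k$, call a semivaluation on $L\otimes_kC$ admissible if it satisfies (i), (ii) and (iii) with $x\in L$ and $z\in L\otimes_kC$. Let $L=\ls{w}$ and $X=dw/w$. We claim that for each $s\in(0,\infty]$ there is exactly one admissible $\xi$ with $\xi(X)=s$.

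For $s=\infty$, $v\circ\mu$ is one. For $s<\infty$, the pull-back in the statement is one: $\mu$ is evaluation at $X=0$, and the Gauss valuation of $f(w(1+X))-f(w)$ is at least $v(f(w))+s$. For uniqueness, let $c\in C$. We have $\xi(X-c)\geq\min(s,v(c))$. Equality is automatic if $v(c)\neq s$, and follows from (ii) if $v(c)=s$. As $C$ is algebraically closed, this determines $\xi$ on $C[X]=k[w]\otimes_kC$. By (i), truncating power series shows that $\xi$ is determined on $\ps{w}\otimes_kC$, hence on its localization $L\otimes_kC$. This proves the claim.

If $\ls{w'}$ is a finite extension of $L$ and $w=Q(w')$, then by Lemma \ref{lem:disc}(a) the restriction of admissible semivaluations is given by the bijection $s'\mapsto\nu_Q(s')-v(w)$ of $(0,\infty]$. So each $s$ determines a unique admissible semivaluation on $L^a\otimes_kC$. It is given by a pair of isometric embeddings of $L^a$ and $C$ into a complete valued field, and the first extends uniquely to $C$ by continuity. Conditions (i) and (ii) pass to the limit, and (iii) follows by approximating $x$ by an element $x'\sim x$ of $L^a$. The value $s=\infty$ corresponds to $v\circ\mu$. Finally, (\ref{eq:nu}) is Lemma \ref{lem:disc}(a).
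\end{proof}

\begin{lem}\label{lem:compare}
Let $x,y_1,\dots,y_n$ be coordinates and $\xi_0\in I$. There are a coordinate $w$ and series $P,Q_1,\dots,Q_n\in T\ps{T}$ such that $x=P(w)$, $y_i\sim Q_i(w)$, and
\[\xi(dy_i-dQ_i(w))>\xi(dQ_i(w))=\xi(dy_i)\quad\text{whenever }r_x(\xi)\leq r_x(\xi_0).\]
\end{lem}

\begin{proof}
Choose $y_i'\in\ls{x}^a$ with $v(y_i-y_i')>\xi_0(dy_i)$, and a finite extension $\ls{w}$ of $\ls{x}$ containing all the $y_i'$. Write $y_i'=Q_i(w)$. By (\ref{eq:approx}), $\xi_0(dy_i')=\xi_0(dy_i)$. By (\ref{eq:nu}), $\xi(dy_i')$ increases with $r_x(\xi)$. So $\xi(dy_i')<v(y_i-y_i')$ in the stated range, and we apply (\ref{eq:approx}) again.
\end{proof}

For coordinates $x,y$, put $h_{y/x}:=r_y\circ r_x^{-1}$. By Lemma \ref{lem:compare}, on any bounded interval it has the form $r\mapsto\nu_Q(\nu_P^{-1}(r+v(x)))-v(y)$. Hence it is an increasing piecewise linear bijection of $(0,\infty)$ which preserves $\Q_{>0}$. So $I$ is totally ordered and has a set of \emph{rational} points, independently of the coordinate.

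\subsection{Construction of automorphisms}

\begin{lem}\label{lem:lift}
Let $x,y$ be coordinates and $\xi\in I$ with $v(y/x-1)\geq r_x(\xi)$. Then there is $\sigma\in W$ such that $\sigma x=y$ and
\begin{equation}\label{eq:small}
v(\sigma z-z)\geq\xi(dz)\quad\text{for all }z\in C.
\end{equation}
\end{lem}

\begin{proof}
For a finite extension $L=\ls{w}$ of $\ls{x}$, let $E_L$ be the finite set of continuous $k$-embeddings $\sigma:L\to C$ which send $x$ to $y$ and satisfy (\ref{eq:small}) on $L$. Write $x=P(w)$. By (\ref{eq:nu}) and Lemma \ref{lem:disc}(b), there is $w'$ with $P(w')=y$ and $v(w'/w-1)\geq r_w(\xi)$. Evaluating at $X=w'/w-1$ in Proposition \ref{prop:param}, we see that the embedding $w\mapsto w'$ lies in $E_L$.

The inverse limit of the non-empty finite sets $E_L$ is non-empty. This gives an embedding $\sigma$ of $\ls{x}^a$ satisfying (\ref{eq:small}), and in particular $\sigma z\sim z$. It extends to an isometric endomorphism of $C$, which still satisfies (\ref{eq:small}) by (\ref{eq:approx}). Its image is complete, algebraically closed and contains $\ls{y}$, hence equals $C$.
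\end{proof}

\begin{cor}\label{cor:orbit}
Let $x$ be a coordinate. The orbit $Wx$ is the set of coordinates $y\sim x$. For each neighbourhood $V$ of $1$ in $W$, the set $Vx$ contains all coordinates close enough to $x$.
\end{cor}

\begin{proof}
Apply Lemma \ref{lem:lift}. For the second assertion, note that for each $z$ in the dense subfield $\ls{x}^a$, Proposition \ref{prop:param} gives $\xi(dz)\to\infty$ as $r_x(\xi)\to\infty$.
\end{proof}

By \cite{MR84} and \cite{KT18}, not every non-zero element of $\m$ is a coordinate. We shall therefore need a criterion.

\begin{lem}\label{lem:criterion}
Let $y\in\m\smallsetminus\{0\}$. If $\xi(dy)<\infty$ for all $\xi\in I$, then $y$ is a coordinate.
\end{lem}

\begin{proof}
Let $\xi\in I$ and choose $y'\in K^a$ with $v(y-y')>\xi(dy)$, so that $\xi(dy')=\xi(dy)$. Write $t=P(w)$ and $y'=Q(w)$ with $w\in K^a$. By Lemma \ref{lem:disc}(b), $y=Q(w')$ for some $w'$ with $v(w'/w-1)\geq r_w(\xi)$. Then $P(w')$ is algebraic over $\ls{y}$, and $v(P(w')-t)\geq\xi(dt)$. Since $\xi(dt)$ can be made arbitrarily large, the closure of $\ls{y}^a$ contains $t$. This closure is complete and algebraically closed, so it is $C$.
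\end{proof}

\section{The symbol of a wild automorphism}\label{sec:symbol}

The aim of this section is to define $\Theta:W\to\Sy$ and to prove that it is surjective and open.

\subsection{The group of symbols}

When speaking of the values of a function on $\Q_{>0}$, we let an interval stand for its set of rational points.

\begin{defn}\label{def:symbol}
A \emph{symbol} is a map $a:\Q_{>0}\to D^{\times}$ with the following properties.
\begin{enumerate}
\item[(i)] Each interval $(0,R)$ contains only finitely many \emph{breaks}, that is, points $r$ such that $a(r)$ is not a monomial.
\item[(ii)] The map $a$ is constant on every interval without breaks, and $a=1$ near $0$.
\item[(iii)] For each $r$ and small $\varepsilon>0$, we have $a(r-\varepsilon)=\tp a(r)$ and $a(r+\varepsilon)=\bt a(r)$.
\item[(iv)] The continuous function $h_a$ on $[0,\infty)$ with $h_a(0)=0$ and with slope $p^{\deg a(r)}$ away from the breaks is unbounded.
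\end{enumerate}
\end{defn}

The function $h_a$ permutes $\Q_{>0}$, so a symbol $a$ defines a permutation $(r,m)\mapsto(h_a(r),a(r)m)$ of $\Q_{>0}\times D^{\times}$. Since $\tp$ and $\bt$ are homomorphisms, these permutations form a group $\Sy$, with
\[(a*b)(r)=a(h_b(r))\,b(r),\qquad h_{a*b}=h_a\circ h_b.\]
Let $\Sy_R$ be the subgroup of symbols equal to $1$ on $(0,R)$. The coset $a*\Sy_R$ consists of the symbols which agree with $a$ on $(0,R)$, and $a*\Sy_R*a^{-1}=\Sy_{h_a(R)}$. We give $\Sy$ the group topology for which the $\Sy_R$ form a basis of neighbourhoods of $1$.

Call $m\in D^{\times}$ \emph{monic} if $\tp m=1$. For $b\in\Q_{>0}$ and $m$ monic, let $e(b,m)$ be the symbol equal to $1$ before $b$, to $m$ at $b$, and to $\bt m$ after $b$. For fixed $b$, the map $m\mapsto e(b,m)$ is a homomorphism.

Let $a$ be a symbol with breaks $b_1<b_2<\cdots$. Let $a_n$ be the symbol which agrees with $a$ on $(0,b_n]$ and is constant afterwards, and let $a_0:=1$. Then
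\begin{equation}\label{eq:factor}
a_n=e(h_a(b_n),m_n)*a_{n-1},\qquad m_n:=a(b_n)\,(\tp a(b_n))^{-1}.
\end{equation}
Either the sequence $(a_n)$ ends with $a$, or it converges to $a$.

\subsection{The homomorphism $\Theta$}

Let $\xi\in I$ be rational, with residue field $\kappa(\xi)$. For a coordinate $x$, let $\delta_{\xi}(x)\in\kappa(\xi)$ be the residue of $dx/(x\,t^{r_x(\xi)})$. By Proposition \ref{prop:param} it is transcendental over $k$, and Lemma \ref{lem:disc}(a) gives
\begin{equation}\label{eq:delta}
\delta_{\xi}(P(w))=A_P(r_w(\xi))\,\delta_{\xi}(w).
\end{equation}

Let $x,y$ be coordinates, $r\in\Q_{>0}$ and $\xi=r_x^{-1}(r)$. Choose $w,P,Q$ as in Lemma \ref{lem:compare}, for some $\xi_0>\xi$, and put
\begin{equation}\label{eq:S}
S_{y/x}(r):=A_Q(s)A_P(s)^{-1}\in D^{\times},\qquad s=r_w(\xi).
\end{equation}
We have $\delta_{\xi}(x)=A_P(s)\delta_{\xi}(w)$ and $\delta_{\xi}(y)=A_Q(s)\delta_{\xi}(w)$, and $\delta_{\xi}(w)$ is transcendental. Hence for $U,V\in k[\varphi]$,
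\begin{equation}\label{eq:intrinsic}
V\delta_{\xi}(y)=U\delta_{\xi}(x)\iff V\,S_{y/x}(r)=U.
\end{equation}
As every element of $D$ has the form $V^{-1}U$, this shows that $S_{y/x}(r)$ does not depend on the choices.

\begin{lem}\label{lem:S}
Let $x,y,z$ be coordinates and $\tau\in W$.
\begin{enumerate}
\item[(a)] We have $S_{z/x}(r)=S_{z/y}(h_{y/x}(r))\,S_{y/x}(r)$.
\item[(b)] We have $S_{\tau y/\tau x}=S_{y/x}$.
\item[(c)] If $v(y/x-1)\geq R>0$, then $S_{y/x}$ is a symbol $a\in\Sy_R$, and $h_a=h_{y/x}$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), use the same $w$ for $x$, $y$ and $z$, which Lemma \ref{lem:compare} allows, and apply (\ref{eq:intrinsic}).

For (b), let $W$ act on $I$ by $\tau\xi:=\xi\circ(\tau\otimes\tau)^{-1}$. Then $r_{\tau x}(\tau\xi)=r_x(\xi)$, and $\tau\otimes\tau$ induces a $k$-isomorphism $\kappa(\xi)\to\kappa(\tau\xi)$. Since $\tau(t^q)\sim t^q$, it sends $\delta_{\xi}(x)$ to $\delta_{\tau\xi}(\tau x)$, and similarly for $y$. We conclude by (\ref{eq:intrinsic}).

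For (c), if $r_x(\xi)<R$, then (\ref{eq:approx}) gives $r_y(\xi)=r_x(\xi)$ and $\delta_{\xi}(y)=\delta_{\xi}(x)$. So $S_{y/x}=1$ on $(0,R)$. One triple $w,P,Q$ serves in (\ref{eq:S}) on any given bounded interval. Hence (\ref{eq:jump}) gives conditions (i)--(iii) of Definition \ref{def:symbol}, and $h_{y/x}$ has slope $p^{\deg S_{y/x}}$. Condition (iv) holds because $h_{y/x}$ is bijective.
\end{proof}

\begin{defn}
The \emph{symbol} of $\tau\in W$ is $\Theta(\tau):=S_{t/\tau t}=S_{\tau^{-1}t/t}$.
\end{defn}

By Lemma \ref{lem:S}, $\Theta(\sigma\tau)=S_{t/\sigma t}*S_{\sigma t/\sigma\tau t}=\Theta(\sigma)*\Theta(\tau)$. Moreover $\Theta$ maps the open subgroup
\[U_R:=\{\tau\in W:\ v(\tau t/t-1)\geq R\}\]
into $\Sy_R$. So $\Theta$ is a continuous homomorphism, and we put $W^0:=\ker\Theta$. In the parameter $r_t$, the action of $\tau$ on $I$ is given by $h_{\Theta(\tau)}$.

\begin{lem}\label{lem:kernel}
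Let $\tau\in W$ and let $x$ be a coordinate. Then $\tau\in W^0$ if and only if
\[\xi(d(\tau x-x))>\xi(dx)\quad\text{for all rational }\xi\in I.\]
In particular, $W^0$ contains every element of $W$ which fixes a coordinate.
\end{lem}

\begin{proof}
The inequality says that $r_{\tau x}(\xi)=r_x(\xi)$ and $\delta_{\xi}(\tau x)=\delta_{\xi}(x)$. By (\ref{eq:intrinsic}) and Lemma \ref{lem:S}(c), it holds for all rational $\xi$ if and only if $S_{\tau x/x}=1$. It remains to see that this condition does not depend on $x$. If it holds for $x$, then $h_{\tau x/x}$ is the identity. For any coordinate $y$, Lemma \ref{lem:S} then gives
\[S_{\tau y/y}(r)=S_{\tau y/\tau x}(h_{x/y}(r))\,S_{x/y}(r)=S_{y/x}(h_{x/y}(r))\,S_{x/y}(r)=1.\qedhere\]
\end{proof}

\subsection{The image of $\Theta$}

\begin{lem}\label{lem:elementary}
For $b\in\Q_{>0}$ and $m$ monic, we have $e(b,m)\in\Theta(U_{b/4})$.
\end{lem}

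\begin{proof}
An additive polynomial with a root $\alpha\in k^{\times}$ is right divisible by $\varphi-\alpha^{p-1}$. Hence $D^{\times}$ is generated by the monomials and the elements $1+\lambda\varphi^{-1}$, $\lambda\in k^{\times}$. Conjugation by a monomial permutes the latter elements, so they generate the group of monic elements.

Suppose first that $v_p(b)=0$. Then $1+b(p-1)/p=N/(p\ell)$ for some positive integers $N,\ell$ prime to $p$. Let $w:=t^{1/(p\ell)}$ and $x:=t+\lambda w^N$ with $\lambda\in k^{\times}$. For $P=T^{p\ell}$ we have $\nu_P(s)=1+ps$ and $A_P=\ell\varphi$, so $r_t=ps$. For $Q=T^{p\ell}+\lambda T^N$, the function $\nu_Q$ has a single breakpoint, at $s=b/p$, where $A_Q=\ell\varphi+N\lambda$. Therefore
\[S_{x/t}=e\bigl(b,\,1+(N/\ell)\lambda\varphi^{-1}\bigr),\qquad v(x/t-1)=b(p-1)/p\geq b/2.\]
By Corollary \ref{cor:orbit} there is $\tau\in W$ with $\tau^{-1}t=x$. As $\lambda$ is arbitrary, we get $e(b,m)\in\Theta(U_{b/2})$ for every monic $m$.

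Now let $b$ be arbitrary. Choose rational numbers $\beta\in(b/2,3b/4)$ and $c\in(0,b/4)$ with $v_p(\beta)=v_p(b+c)=0$. Choose $n\geq0$ with $v_p(p^nc)\geq0$, and put $\beta':=\beta+p^{n+1}c/(p-1)$, so that $v_p(\beta')=0$. With $m_0:=1+\varphi^{-1}$, the first case shows that
\[f:=e(\beta,m_0^{n})*e(\beta',m_0)*e(\beta,m_0^{-n-1})\in\Theta(U_{b/4}).\]
For $r>\beta+c/(p-1)$, the three factors, from right to left, send $r$ successively to
\[\beta+p^{n+1}(r-\beta),\qquad\beta+p^n(r-\beta+c),\qquad r+c.\]
In this range $f(r)=\varphi^{-n}\varphi^{-1}\varphi^{n+1}=1$. The range contains $[b,\infty)$, so
\[e(b,m)=f^{-1}*e(b+c,m)*f\in\Theta(U_{b/4}).\qedhere\]
\end{proof}

\begin{thm}\label{thm:surj}
The homomorphism $\Theta:W\to\Sy$ is surjective and open.
\end{thm}

\begin{proof}
Let $a\in\Sy_R$. We construct a coordinate $x$ with $S_{x/t}=a$ and $v(x/t-1)\geq R/4$. Every symbol lies in some $\Sy_R$, so both assertions then follow from Corollary \ref{cor:orbit}.

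We use the notation of (\ref{eq:factor}) and put $c_n:=h_a(b_n)\geq R$. By Lemma \ref{lem:elementary} there is $\tau_n\in U_{c_n/4}$ with $\Theta(\tau_n)=e(c_n,m_n)$. Let $x_n:=\tau_1^{-1}\cdots\tau_n^{-1}t$. Then
\[S_{x_n/t}=\Theta(\tau_n\cdots\tau_1)=a_n,\qquad v(x_n-x_{n-1})\geq1+c_n/4.\]
If $a$ has finitely many breaks, we are done. Otherwise $c_n\to\infty$ by Definition \ref{def:symbol}(iv), so $(x_n)$ converges to some $x$ with $v(x/t-1)\geq R/4$. Fix $\xi\in I$. For large $n$, the number $\xi(dx_n)=1+h_a(r_t(\xi))$ does not depend on $n$ and is smaller than $v(x-x_n)$. By (\ref{eq:approx}), $\xi(dx-dx_n)>\xi(dx_n)$. So $\xi(dx)$ is finite, and $x$ is a coordinate by Lemma \ref{lem:criterion}. For rational $\xi$, the same inequality gives $\delta_{\xi}(x)=\delta_{\xi}(x_n)$ for large $n$. Hence $S_{x/t}=a$.
\end{proof}

\section{Closures of conjugacy classes}\label{sec:classes}

In this section we prove parts (b) and (c) of Theorem \ref{thm:A}. For a coordinate $x$, let $W_x$ be its stabilizer in $W$. This is the wild inertia subgroup of the absolute Galois group of $\ls{x}$. It is a compact pro-$p$ group, and $W_x\subset W^0$ by Lemma \ref{lem:kernel}.

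\subsection{Conjugates of a Galois automorphism}

We fix a coordinate $x_0$ and an element $g\neq1$ of $W_{x_0}$. The next lemma is a characteristic $p$ form of Tate's argument with elements of trace one (\cite[\S3.2]{Tat67}).

\begin{lem}\label{lem:tate}
Let $z\in C^{\times}$, $\eta>0$ and $R>0$. There is $y\in C$ with $v(gy-y-z)\geq R$ and $v(y)\geq v(z)-\eta$.
\end{lem}

\begin{proof}
By density we may assume that $z\in\ls{x_0}^a$. By the Artin--Schreier theorem $g$ has infinite order, so it topologically generates a copy of $\Z_p$. Let $F$ be its fixed field in $\ls{x_0}^a$. Then $\ls{x_0}^a$ is the union of the cyclic extensions $F_n/F$ of degree $p^n$, and all these fields are perfect. Choose $n$ with $z\in F_{n-1}$, so that $\mathrm{Tr}_{F_n/F}(z)=0$. Choose $\theta\in F_n$ of trace $1$. Replacing $\theta$ by $\theta^{1/p^j}$ for large $j$, we may assume that $v(\theta)\geq-\eta$.

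The sums $z_i:=z+gz+\dots+g^{i-1}z$ depend only on $i$ modulo $p^n$, and $gz_i=z_{i+1}-z$. Hence $y:=-\sum_{i\in\Z/p^n}z_i\,g^i\theta$ satisfies $gy-y=z$ and $v(y)\geq v(z)-\eta$.
\end{proof}

\begin{prop}\label{prop:newton}
The $W$-conjugacy class of $g$ is dense in $W^0$.
\end{prop}

\begin{proof}
The class lies in $W^0$. Let $\tau\in W^0$. Every finite subset of $K^a$ lies in a field $\ls{x}$ with $x\in K^a$ a coordinate. For $\sigma\in W$ and non-zero $z\in\ls{x}$ we have $v(\sigma z/\tau z-1)\geq v(\sigma x/\tau x-1)$. So it suffices, given such an $x$ and $R\in\Q_{>0}$, to find $u\in W$ with
\begin{equation}\label{eq:goal}
v(u^{-1}gu\,x-\tau x)\geq v(x)+R.
\end{equation}

Choose a non-zero $z\in K^a$ with $v(\tau x-x-z)>v(x)+R$. Then $v(z)>v(x)$. Write $x=P(w)$ and $z=B(w)$, with $w\in K^a$ and $P,B\in T\ps{T}$. By Lemma \ref{lem:kernel} and (\ref{eq:approx}), $\xi(dz)>\xi(dx)$ for every rational $\xi$ with $r_x(\xi)\leq R$. By (\ref{eq:nu}), this means that
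\begin{equation}\label{eq:gain}
\nu_B(s)>\nu_P(s)\quad\text{for all }s\in\Q_{>0}\text{ with }\nu_P(s)\leq v(x)+R.
\end{equation}
For $c\in C$ with $c\sim w$, put
\[E(c):=g(P(c))-P(c)-B(c),\qquad\rho(c):=v(E(c))-v(x).\]
We claim that $\rho(c)\geq R$ for some $c\sim w$.

Since $gx\sim x$ and $v(z)>v(x)$, we have $\rho_0:=\rho(w)>0$, and we may assume that $\rho_0<R$. Let $J$ be the compact interval of those $s$ for which $\rho_0/2\leq\nu_P(s)-v(x)\leq R$. Its endpoints and the breakpoints of $\nu_B-\nu_P$ are rational. So by (\ref{eq:gain}) there is $\eta\in(0,\rho_0/2]$ such that $\nu_B\geq\nu_P+2\eta$ on $J$.

Suppose that $c\sim w$ and $\rho_0\leq\rho(c)<R$. Let $s\in J$ be the point with $\nu_P(s)=v(E(c))-\eta$. By Lemma \ref{lem:tate}, there is $y$ with
\[v(gy-y+E(c))\geq v(x)+R,\qquad v(y)\geq\nu_P(s).\]
By Lemma \ref{lem:disc}(b), there is $c'$ with $v(c'/c-1)\geq s$ and $P(c')=P(c)+y$. The same lemma gives $v(B(c')-B(c))\geq\nu_B(s)\geq v(E(c))+\eta$. Now
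\[E(c')=\bigl(E(c)+gy-y\bigr)-\bigl(B(c')-B(c)\bigr),\]
so $\rho(c')\geq\min(R,\rho(c)+\eta)$. As $c'\sim w$ and $\eta$ is fixed, finitely many such steps prove the claim.

The function $E$ is continuous, so we may take $c$ in $K^a$. By Corollary \ref{cor:orbit} there is $u\in W$ with $uw=c$. Then $u^{-1}gu\,x-x-z=u^{-1}E(c)$, which gives (\ref{eq:goal}).
\end{proof}

\subsection{Conjugates of an arbitrary wild automorphism}

\begin{lem}\label{lem:unit}
For every $\sigma\neq1$ in $W$, there is $y\in C$ with $\sigma y-y\sim1$.
\end{lem}

\begin{proof}
Choose $x\in\m$ with $z:=\sigma x-x\neq0$, and put $\gamma:=v(z/x)>0$. Let $y_0$ be an $\ell$-th root of $x^{-1}$, with $\ell$ prime to $p$. As $\sigma y_0\sim y_0$, we have $v(\sigma y_0/y_0-1)=\gamma$. So for large $\ell$,
\[\beta:=v(\sigma y_0-y_0)=\gamma-v(x)/\ell>0.\]
Choose $y_n$ inductively with $y_{n+1}^p-y_{n+1}=y_n$. Then $v(y_n)=v(y_0)/p^n<0$, and the elements $\varepsilon_n:=\sigma y_n-y_n$ satisfy $\varepsilon_{n+1}^p-\varepsilon_{n+1}=\varepsilon_n$. If $v(\varepsilon_n)=\beta$, then $v(\varepsilon_{n+1}-\lambda)=\beta$ for some $\lambda\in\F_p$. If some $\lambda\neq0$ occurs, we take $y=y_{n+1}/\lambda$.

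Otherwise $v(\varepsilon_n)=\beta$, and so $v(\sigma y_n/y_n-1)>\beta$, for all $n$. For large $n$ we can write $-v(z)/v(y_n)=p^ji/i'$, with positive integers $i,i'$ prime to $p$ and with $j\geq0$ such that $p^j\beta\geq\gamma$. Multiplying an $i'$-th root of $y_n^{p^ji}$ by an element of $k^{\times}$, we obtain $m\sim z^{-1}$ with $v(\sigma m/m-1)>\gamma$. Put $y:=mx$. Then
\[\sigma y-y=\sigma(m)z+(\sigma m-m)x.\]
The first term is $\sim1$, and the second has valuation greater than $-v(z)+\gamma+v(x)=0$.
\end{proof}

\begin{prop}\label{prop:limit}
Let $\sigma\neq1$ in $W$. There is a coordinate $x$ such that a sequence of $W$-conjugates of $\sigma$ converges to a non-trivial element of $W_x$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:unit}, we have $\sigma y-y=1+\varepsilon$ for some $y$, with $v(\varepsilon)>0$. Since $\sigma y\sim y$, we have $v(y)<0$. Let $j\geq1$ and $q=p^j$, and choose $\zeta$ with $\zeta^q-\zeta=y^q$. Then $v(\zeta)=v(y)$, and $\sigma\zeta-\zeta$ is a root of $Z^q-Z=1+\varepsilon^q$. Hence there is $\lambda\in k$ with $\lambda^q-\lambda=1$ and $v(\sigma\zeta-\zeta-\lambda)=qv(\varepsilon)$. As $\lambda\neq0$, we may put
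\[z_j:=\frac{\zeta}{\lambda}+\lambda'\Bigl(\Bigl(\frac{\zeta}{\lambda}\Bigr)^p-\frac{\zeta}{\lambda}\Bigr),\]
where $\lambda'\in k^{\times}$ is chosen so that $z_j\sim y^p$. Then $v(\sigma z_j-z_j-1)\geq qv(\varepsilon)$. After changing $z_j$ by an element of valuation at least $j$, we have
\[z_j\in K^a,\qquad z_j\sim z_1,\qquad v(z_j)<0,\qquad\sigma z_j-z_j\to1.\]

The $z_j^{-1}$ are coordinates, so Corollary \ref{cor:orbit} gives $u_j\in W$ with $u_jz_1=z_j$. The conjugates $\sigma_j:=u_j^{-1}\sigma u_j$ satisfy $\sigma_jz_1\to z_1+1$. Hence $\sigma_jx\to x$ for the coordinate $x:=(z_1^p-z_1)^{-1}$. By Corollary \ref{cor:orbit} again, there are $\tau_j\to1$ in $W$ with $\tau_jx=\sigma_jx$. The elements $\tau_j^{-1}\sigma_j$ lie in the compact group $W_x$. So a subsequence of $(\sigma_j)$ converges to some $g\in W_x$, and $gz_1=z_1+1$.
\end{proof}

\begin{thm}\label{thm:classes}
For every $\sigma\neq1$ in $W$, the closure of the $W$-conjugacy class of $\sigma$ contains $W^0$. It equals $W^0$ if and only if $\sigma\in W^0$.
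\end{thm}

\begin{proof}
This closure is stable under conjugation, so the first assertion follows from Propositions \ref{prop:limit} and \ref{prop:newton}. The second follows because $W^0$ is closed and normal.
\end{proof}

\begin{cor}\label{cor:compact}
Every compact subgroup of $W$ is contained in $W^0$. Under any isomorphism $C\cong\mathbb{C}_p^{\flat}$ of topological fields, each non-trivial element of the wild inertia group of $\Q_p$ lies in $W^0$, and its $W$-conjugacy class is dense in $W^0$.
\end{cor}

\begin{proof}
Let $a\neq1$ be a symbol and $b$ its first break. Then $m:=a(b)$ is monic, $m\neq1$, and the value of $a^n$ at $b$ is $m^n$. If $m$ had finite order, $\F_p[m]$ would be a finite field, and $m-1$ would have finite order. This is impossible, since $\tp(m-1)$ has negative degree. So the powers of $a$ lie in distinct cosets of the open subgroup $\Sy_{b+1}$. Thus $\Sy$ has no non-trivial compact subgroup, which proves the first assertion.

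The wild inertia group of $\Q_p$ acts on $\mathbb{C}_p^{\flat}$ continuously and faithfully, by $k$-linear isometries. For $x\neq0$, the map $g\mapsto\overline{gx/x}$ is a continuous homomorphism from this pro-$p$ group to the discrete group $k^{\times}$, hence is trivial. So this group is a compact subgroup of $W$, and Theorem \ref{thm:classes} applies.
\end{proof}

\begin{remark}
In contrast with Rovinsky's theorem, $W^0$ is not topologically simple. Fix $\xi\in I$ with $r:=r_t(\xi)>1$. As $W^0$ fixes $\xi$, the elements of $W^0$ satisfying (\ref{eq:small}) generate a normal subgroup of $W^0$, and its closure lies in $U_r$. We have $S_{(t+t^n)/t}=1$ for $n\geq2$. By Lemma \ref{lem:lift}, taking $n\geq r+1$ shows that this subgroup is non-trivial, and taking $n=2$ shows that its closure is not $W^0$.
\end{remark}

\section{Closed normal subgroups}\label{sec:normal}

In this section we first find the closed normal subgroups of $\Sy$, and then return to $W$ and $\Aut(C)$.

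\subsection{Closed normal subgroups of the group of symbols}

\begin{lem}\label{lem:flex}
\begin{enumerate}
\item[(a)] For any monomials $\alpha,\beta$, there is $m\in D^{\times}$ with $\tp m=\alpha$ and $\bt m=\beta$.
\item[(b)] Let $a\in\Sy$, and let $r_0<\dots<r_n$ and $h_a(r_0)=r_0'<\dots<r_n'$ be positive rational numbers. There is $f\in\Sy$ with $f=a$ on $(0,r_0)$, $f=1$ on $(r_n,\infty)$, and $h_f(r_i)=r_i'$ for all $i$.
\item[(c)] For $r,r'\in\Q_{>0}$ and $m\in D^{\times}$, there is $f\in\Sy$ with $h_f(r)=r'$ and $f(r)=m$.
\end{enumerate}
\end{lem}

\begin{proof}
For (a), take $m=(\alpha+\varphi^{-N})(\varphi^N+\varphi^{-N})^{-1}(\varphi^N+\beta)$ with $N$ large.

For (b), if $N$ is large, $[r_i,r_{i+1}]$ is mapped onto $[r_i',r_{i+1}']$ by a piecewise linear map with two pieces, of slopes $p^{-N}$ and $p^N$, and with a rational breakpoint. Let $f$ equal $\varphi^{-N}$ and $\varphi^N$ on these pieces, and fill in the values at their endpoints by (a).

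For (c), let $i:=\deg\tp m$ and let $\varepsilon>0$ be small and rational. By (b), with $a=1$ and $r_0$ small, there is $f$ with $h_f(r-\varepsilon)=r'-p^i\varepsilon$. Redefine $f$ to be $\tp m$ on $(r-\varepsilon,r)$, $m$ at $r$ and $\bt m$ after $r$, and adjust its value at $r-\varepsilon$ by (a).
\end{proof}

A symbol $a$ takes its values in $D_0$ if and only if $h_a$ is the identity. Such symbols multiply pointwise, and for $f\in\Sy$ they satisfy
\begin{equation}\label{eq:conj}
(f*a*f^{-1})(h_f(r))=f(r)\,a(r)\,f(r)^{-1}.
\end{equation}
Hence, for a normal subgroup $M$ of $D^{\times}$ contained in $D_0$, the symbols with values in $M$ form a proper closed normal subgroup $\Sy(M)$ of $\Sy$.

\begin{prop}\label{prop:normalS}
Every proper closed normal subgroup of $\Sy$ has the form $\Sy(M)$.
\end{prop}

\begin{proof}
Let $N$ be a closed normal subgroup of $\Sy$. We omit the sign $*$, and write $[f,f']=ff'f^{-1}f'^{-1}$.

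Suppose first that $h_a$ is not the identity for some $a\in N$. We show that $N=\Sy$, by the double commutator argument of Higman and Epstein (\cite{Hig54}, \cite{Eps70}). We view $\Sy$ as a group of permutations of $\Q_{>0}\times D^{\times}$, and say that $f$ is supported in an interval $J$ if it fixes every point outside $J\times D^{\times}$. Let $\Sy_c$ be the subgroup of symbols supported in a compact subinterval of $(0,\infty)$.

Choose an open interval $J$ disjoint from $h_a(J)$. If $f,f'$ are supported in $J$, then $af^{-1}a^{-1}$ commutes with both of them, so $[f,f']=[[f,a],f']\in N$. By Lemma \ref{lem:flex}(b), any two elements of $\Sy_c$ are simultaneously conjugate to elements supported in $J$. So $N$ contains all commutators of elements of $\Sy_c$. Now let $a'\in\Sy$ and $R\in\Q_{>0}$. Lemma \ref{lem:flex}(b) gives $f\in\Sy_c$ equal to $a'$ on $(0,R)$, and $f'\in\Sy_c$ which moves the support of $f$ beyond $R$. Then $f'f^{-1}f'^{-1}\in\Sy_R$, so the element $[f,f']$ of $N$ agrees with $a'$ on $(0,R)$. Thus $N$ is dense, and $N=\Sy$.

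Suppose now that $N\subset\Sy(D_0)$. By (\ref{eq:conj}) and Lemma \ref{lem:flex}(c), the subgroup $M:=\{a(r):a\in N\}$ of $D_0$ does not depend on $r$ and is normal in $D^{\times}$. Clearly $N\subset\Sy(M)$.

Let $a\in N$, and let $\rho\in\Q_{>0}$ not be a break of $a$. Let $a^{\rho}$ be the symbol which equals $a$ on $(0,\rho]$ and the constant $a(\rho)\in k^{\times}$ afterwards. We claim that $a^{\rho}\in N$. Choose $n\geq1$ with $a(\rho)\in\F_{p^n}$, and $\varepsilon>0$ such that $a$ is constant on $[\rho,\rho+\varepsilon]$. The values of $f_j:=e(\rho,(1+\varphi^{-n})^{-j})$ lie in $\F_p(\varphi^n)$, so they commute with $a(\rho)$. By (\ref{eq:conj}), $f_jaf_j^{-1}$ agrees with $a^{\rho}$ on $(0,\rho+p^{nj}\varepsilon)$. Letting $j\to\infty$ proves the claim.

Let $m\in M$ be monic and $b\in\Q_{>0}$. Choose $a\in N$ with $a(b)=m$. For small rational $\varepsilon>0$, we have $e(b,m)=a^{b+\varepsilon}(a^{b-\varepsilon})^{-1}\in N$. Finally, for a symbol in $\Sy(M)$, each $m_n$ in (\ref{eq:factor}) is a quotient of two of its values, hence lies in $M$. So this symbol is a limit of elements of $N$, and $N=\Sy(M)$.
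\end{proof}

\subsection{Closed normal subgroups of $W$ and of $\Aut(C)$}

\begin{thm}\label{thm:normal}
The closed normal subgroups of $W$ are $\{1\}$, $W$ and the groups $W(M)=\Theta^{-1}(\Sy(M))$. There are infinitely many of the latter, and all lie between $W^0=W(\{1\})$ and $W(D_0)$. The map $\tau\mapsto h_{\Theta(\tau)}$ identifies $W/W(D_0)$ with the group of homeomorphisms described in Theorem \ref{thm:B}(b).
\end{thm}

\begin{proof}
By Theorem \ref{thm:classes}, a non-trivial closed normal subgroup contains $W^0$. By Theorem \ref{thm:surj}, $W/W^0\cong\Sy$ as topological groups. So Proposition \ref{prop:normalS} gives the list. By Lemma \ref{lem:flex}(a), every homeomorphism of the stated kind has the form $h_a$, which gives the last assertion.

The maps $-\deg\circ\tp$ and $\deg\circ\bt$ are discrete valuations of $D$. For $n\geq1$, let $M_n$ be the set of $m$ such that both valuations of $m-1$ are at least $n$. This is a normal subgroup of $D^{\times}$ contained in $D_0$. For $m=1+\varphi^n(1+\varphi^{2n})^{-1}$, the symbol $e(1,m)$ lies in $\Sy(M_n)$ but not in $\Sy(M_{n+1})$. So the groups $W(M_n)$ are pairwise distinct.
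\end{proof}

\begin{lem}\label{lem:centralizer}
The centralizer of $W$ in $\Aut(C)$ is $\Frob^{\Z}$.
\end{lem}

\begin{proof}
The Frobenius is central. Let $\sigma$ centralize $W$. We have $v\circ\sigma=qv$ for some $q\in\Q_{>0}$, and $\sigma t=\lambda t^q(1+\varepsilon)$ with $\lambda\in k^{\times}$ and $v(\varepsilon)>0$. Let $z\in K^a$ have valuation $1+r$, with $r>0$ and $p^{v_p(q)}r<v(\varepsilon)$. By Corollary \ref{cor:orbit}, there is $\tau\in W$ with $\tau t=t+z$. Then
\[\sigma z=\tau\sigma t-\sigma t\sim\lambda t^q\bigl((1+z/t)^q-1\bigr),\]
where the power is taken in the uniquely divisible group $1+\m$. Comparing valuations gives $q(1+r)=q+p^{v_p(q)}r$, so $q\in p^{\Z}$.

Multiplying $\sigma$ by a power of $\Frob$, we may assume that $q=1$. The formula then says that $\sigma z\sim\lambda z$ for all $z\in K^a$ with $1<v(z)<1+v(\varepsilon)$. Quotients of such elements generate $(K^a)^{\times}$, so $\sigma\in W$. The $W$-conjugacy class of $\sigma$ is a single point, hence $\sigma=1$ by Theorem \ref{thm:classes}.
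\end{proof}

\begin{cor}\label{cor:full}
A closed normal subgroup of $\Aut(C)$ is contained in $\Frob^{\Z}$ or contains $W^0$. The subgroup generated by $\Frob$ and the compact subgroups of $\Aut(C)$ is not dense.
\end{cor}

\begin{proof}
If a closed normal subgroup contains some $\sigma\notin\Frob^{\Z}$, then by Lemma \ref{lem:centralizer} it contains a non-trivial commutator $[\sigma,\tau]$ with $\tau\in W$. This commutator lies in $W$, and we apply Theorem \ref{thm:classes}.

The action of $W$ on $I$ extends to $\Aut(C)$: if $v\circ\sigma=qv$, put $\sigma\xi:=q\cdot\xi\circ(\sigma\otimes\sigma)^{-1}$. Since $r_{\sigma t}(\sigma\xi)=q\,r_t(\xi)$, this action preserves the order of $I$. The Frobenius acts trivially, because $\Frob\otimes\Frob$ is the $p$-th power map. If $v(\sigma t/t-1)>r_t(\xi)$, then $q=1$ and $r_t(\sigma^{-1}\xi)=r_{\sigma t}(\xi)=r_t(\xi)$. So stabilizers of points are open. A compact subgroup therefore has finite orbits on the ordered set $I$, and so acts trivially. The kernel of the action is thus a closed subgroup containing $\Frob$ and all compact subgroups. It is proper, since it meets $W$ in $W(D_0)$.
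\end{proof}

\end{document}
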